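# Higher Dehn functions of Bestvina–Brady groups from their defining graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ordinary Dehn functions of Bestvina–Brady groups have been classified. We study their filling functions in every dimension $k$, using a computable invariant of the defining graph. We characterise the groups with either of the two largest possible growth rates, decide when all fillings up to dimension $k$ are Euclidean, and compute the first non-Euclidean filling function. We extend Chang's formula for triangulated discs to balls of every dimension. As a consequence we obtain a Bestvina–Brady group of type $F$ that has quadratic Dehn function and is not CAT(0), answering a question of Chang, García-Mejía and Migliorini.

## 1. Introduction

Let $L$ be a finite flag complex with vertex set $V$, and let $A$ be its right-angled Artin group. The Bestvina–Brady group $BB_L$ is the kernel of the homomorphism $A\to\mathbb Z$ sending every generator to $1$. It is of type $FP_{k+1}$ exactly when $L$ is $k$-acyclic, and of type $F_{k+1}$ exactly when $L$ is $k$-connected [BB].

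In the first case it has a homological filling function $FV^{k+1}$, which measures fillings of integral $k$-cycles by chains. In the second it also has a Dehn function $\delta^k$, which measures fillings of $k$-spheres by balls. The ordinary Dehn function is $\delta^1$. We write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\simeq g$ if also $g\preceq f$.

### Previous results

Call a nonempty set of vertices *irreducible* if the graph it induces is not a join.

* Dison [D] proved $\delta^1\preceq n^4$. Carter and Forester [CF] proved $\delta^1\simeq n^2$ for joins of three graphs.
* Chang [C] proved $\delta^1\simeq n^{2+d}$ when $L$ is a disc with square boundary and interior dimension $d$.
* Chang, García-Mejía and Migliorini [CGM] determined $\delta^1$ for every simply connected $L$. It is quartic if some maximal induced join is a join of two disconnected graphs. Failing that, it is cubic if some maximal induced join has exactly two irreducible factors, each with at least two vertices. Otherwise it is quadratic, or linear if $L$ is a tree.
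* For $k\ge2$, Abrams, Brady, Dani, Duchin and Young [ABDDY] proved $\delta^k\preceq n^{2+2/k}$, with equality for their orthoplex groups.

For $k\geq 2$, I know of no earlier criterion for the value of $\delta^k$, and of no Bestvina–Brady group shown to have $\delta^k$ strictly between the Euclidean rate $n^{1+1/k}$ and $n^{2+2/k}$.

### The invariant

Simplices may be empty, simplicial chain complexes are augmented, and $\mathrm{St}$ denotes the closed star.

A *$p$-frame*, $p\ge1$, is a tuple $\mathbf S=(S_1,\dots,S_p)$ of disjoint irreducible subsets of $V$, each with at least two vertices, such that vertices in different $S_i$ are adjacent. Let $\mathbf S^\perp$ be the full subcomplex on the vertices adjacent to every vertex of $S_1\cup\dots\cup S_p$.

Choose $s_i\in S_i$ and a reduced $(k-p)$-cycle $z$ in $\mathbf S^\perp$. Here $p\le k+1$, and for $p=k+1$ the cycle $z$ is a multiple of the empty simplex. Put
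$$\zeta=s_1*\dots*s_p*z,\qquad U(\mathbf v)=\mathrm{St}(v_1)\cup\dots\cup \mathrm{St}(v_p)\quad(\mathbf v\in S_1\times\dots\times S_p).$$
Each $U(\mathbf v)$ contains $\partial\zeta$. It is contractible, because all intersections of these stars are cones. So there are functions $\beta:\prod S_i\to C_k(L)$ with
$$\beta(\mathbf v)\in C_k(U(\mathbf v)),\qquad \partial\beta(\mathbf v)=\partial\zeta. \tag{1}$$
A function has *degree at most $j$* if it is a sum of functions that each depend on at most $j$ coordinates. The *depth* of $(\mathbf S,(s_i),z)$ is the least $j\ge0$ for which (1) has a solution of degree at most $j$. Define
$$d_k(L)\in\{0,1,\dots,k+1\}$$
to be the largest depth, or $0$ if there is no frame. The cycles $z$ of depth at most $j$ form a subgroup. Hence $d_k(L)$ is computed by solving finitely many integer linear systems.

### New results

If $L$ is $k$-acyclic and $\dim L\le k$, there are no $k$-cycles to fill (see §2), so we exclude this case.

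**Theorem A.** *Let $k\ge1$, let $L$ be $k$-acyclic with $\dim L>k$, and put $d=d_k(L)$. Then $BB_L$ has the following properties.*

1. *$FV^{k+1}\succeq n^{(k+1+d)/k}$.*
2. *If $d\ge k$, then $FV^{k+1}\simeq n^{(k+1+d)/k}$. If $d<k$, then $FV^{k+1}\preceq n^{2+1/(k+1)}$.*
3. *If $d_i(L)=0$ for all $1\le i<k$, then $FV^{k+1}\simeq n^{(k+1+d)/k}$.*
4. *We have $FV^{i+1}\simeq n^{(i+1)/i}$ for all $1\le i\le k$ if and only if $\tilde H_{i-p}(\mathbf S^\perp)=0$ for all $1\le i\le k$ and all $p$-frames $\mathbf S$.*

*If $L$ is $k$-connected, the same statements hold with $\delta^i$ in place of $FV^{i+1}$.*

Part 2 characterises the rates $n^{2+2/k}$ and $n^{2+1/k}$ for arbitrary $L$, and gives a gap below each. Part 3 computes the first non-Euclidean filling function.

For $k=1$ the hypothesis of part 3 is empty. It therefore classifies the homological Dehn functions of all Bestvina–Brady groups of type $FP_2$, including those that are not finitely presented. The assertion about $\delta^1$ is the theorem of [CGM]. We cite it, and check in §7 that the exponents agree.

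**Theorem B.** *Let $L$ be a flag triangulation of a $(k+1)$-ball, $k\ge1$, whose boundary is the boundary of the cross-polytope. Let $d$ be the largest dimension of a simplex disjoint from $\partial L$, with $d=0$ if there is no interior vertex. Then*
$$\delta^k\simeq FV^{k+1}\simeq n^{(k+1+d)/k}.$$
*Every $d\in\{0,\dots,k+1\}$ occurs.*

The case $k=1$ is Chang's theorem, and the case $d=k+1$ is the orthoplex example.

**Corollary C.** *Let $L$ be the join of a $4$-cycle and the four-vertex path $P_4$. Then $BB_L$ is of type $F$, has quadratic Dehn function, and has $\delta^2\simeq n^2$. It is not quasi-isometric to any CAT(0) group.*

This answers [CGM, Question 2], by the route through higher Dehn functions suggested there.

**Theorem D.** *Let $L$ be the join of $p\ge2$ copies of $P_4$, and let $k=2p-2$. Then $\delta^k\simeq FV^{k+1}\simeq n^{1+4/(3k)}$. In particular, $BB_{P_4*P_4}$ has $\delta^2\simeq n^{5/3}$.*

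Thus the lower bound in Theorem A(1) is not always sharp. We do not obtain a complete classification for $k\ge2$: when $d_k<k$ and some lower-dimensional filling function is non-Euclidean, Theorem A gives only bounds.

**Method.** We transfer the problem to the extension complex of Kim–Koberda [KK] and Huang [H], where cycles can be decomposed explicitly. Pushing along the height function comes from [ABDDY]. Our choice of pushing directions is a higher-dimensional analogue of the coloured words of [CGM]. The use of multiscale approximations and Whitney decompositions follows ideas of Young [Y1, Y2].

## 2. Preliminaries

Throughout, $k\ge1$ and $L$ is $k$-acyclic. Chains have integer coefficients, and $\|\cdot\|$ is the $\ell^1$-norm. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $L$ and $k$.

Let $X$ be the universal cover of the Salvetti complex. It is a CAT(0) cube complex with vertex set $A$. Its hyperplanes are labelled by $V$, and crossing hyperplanes have distinct adjacent labels. A full subcomplex $L'\subset L$ gives a convex subcomplex $X_{L'}$ containing $1$. Unless stated otherwise, distances and geodesics are taken in the $1$-skeleton.

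Let $h:X\to\mathbb R$ be the height function and let $Z=h^{-1}(0)$. The group $BB_L$ acts freely and cocompactly on $Z$. We have $\dim Z=\dim L$, and $Z$ is homotopy equivalent to a wedge of copies of $L$ [BB, Theorem 8.6]. So the filling functions are those of $Z$.

We use three standard facts.

* **Federer–Fleming deformation** [ABDDY, §2.1]. In a polyhedral complex with finitely many shapes, a Lipschitz chain can be deformed to a cellular chain within the smallest subcomplex containing it. Both the new chain and the deformation have linearly controlled mass, and a cellular boundary is left unchanged.
* For groups of type $F_{k+1}$, we have $\delta^2\preceq FV^3$ if $k=2$, and $\delta^k\simeq FV^{k+1}$ if $k\ge3$ [ABDDY, §2.1].
* A convex subcomplex $K$ has a **gate map** $\pi:X\to K$. The vertex $\pi(x)$ lies on a geodesic from $x$ to any given vertex of $K$. Suppose $H$ is dual to the edge $(x,xv)$. If $H$ misses $K$, then $\pi(xv)=\pi(x)$. Otherwise $\pi(xv)=\pi(x)v$, and every hyperplane separating $x$ from $\pi(x)$ crosses $H$.

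**Lemma 2.1.** *Let $o$ be a vertex of a finite CAT(0) cube complex. There is a chain homotopy $\kappa$ between the identity and the constant map to $o$ with the following property. For each cube $Q$, the chain $\kappa Q$ is a signed sum of cubes $Q_H$, at most one for each hyperplane $H$ separating $o$ from $Q$. The hyperplanes of $Q_H$ are $H$ and those of $Q$.*

*Proof.* Choose $H$ whose half-space not containing $o$ is minimal. That half-space is the face $H\times\{1\}$ of the carrier $H\times[0,1]$. Collapse the carrier onto $H\times\{0\}$. The associated chain homotopy sends a cube in $H\times\{1\}$ to its product with $[0,1]$, and other cubes to zero. Continue by induction in the remaining half-space. ∎

### The extension complex

Let $E$ be the quotient of $A\times L$ by the relations $(g,\xi)\sim(gv,\xi)$ for $\xi\in\mathrm{St}(v)$. The stabiliser of a simplex $\tau\subset L$ is the subgroup $G_\tau$ generated by the vertices of $\mathrm{St}(\tau)$. Since $G_\tau=\bigcap_{v\in\tau}G_v$, the space $E$ is a simplicial complex. Its $1$-skeleton is the extension graph, which is quasi-isometric to a tree because $L$ is connected [KK, Lemma 3.5].

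For a finite convex subcomplex $K\subset X$, let $E(K)$ be the union of the copies $gL$ over the vertices $g$ of $K$. It is connected, and $g\xi\mapsto\pi(g)\xi$ is a simplicial retraction $E\to E(K)$. Each simplex $\Delta=g\tau$ of $E(K)$ determines a nonempty convex subcomplex
$$K_\Delta=K\cap gX_{\mathrm{St}(\tau)}.$$

Let $\mathrm{Fill}(a)$ be the least norm of a filling of a cycle $a$ in $E$. If $a$ lies in $E(K)$, the retraction lets us take the filling in $E(K)$. For $N,t\ge1$ define
$$\Phi_k(N,t)=\sup\{\mathrm{Fill}(a): a\text{ a $k$-cycle in }E(K),\ \|a\|\le N,\ \operatorname{diam}K\le t\}.$$

### A complex relating $X$ and $E$

Take anticommuting symbols $e_v,f_v$ ($v\in V$) of degree one and square zero. Write $e_\sigma,f_\tau$ for their products over oriented simplices. Let $D$ be the free abelian group on the elements
$$g\,e_\sigma f_\tau\qquad(g\in A,\ \sigma\cup\tau\text{ a simplex of }L),$$
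where $\sigma$ and $\tau$ may overlap. Define $\partial$ by the Leibniz rule and
$$\partial e_v=v-1,\qquad\partial f_v=1,$$
with $v$ multiplying $g$ on the right. Write $\partial=\partial_e+\partial_f$ for the two parts. We identify $ge_\sigma$ with a cube of $X$, so that $C_*(X)\subset D$. One should think of $\tau$ as a set of directions in which this cube can be pushed.

Send $gf_\tau$ to $g\tau$, and send generators with $\sigma\ne\emptyset$ to zero. This defines a chain map $\varepsilon:D_{*+1}\to\tilde C_*(E)$.

The generators whose cube lies in $K$ span the subcomplex
$$D(K)=\bigoplus_{\Delta=g\tau\subset E(K)}C_*(K_\Delta)f_\tau .$$
Applying Lemma 2.1 in each $K_\Delta$ gives an operator $\kappa$ on $D(K)$, of norm at most $\operatorname{diam}K$, with
$$\partial_e\kappa y=y\quad\text{whenever }\partial_ey=0\text{ and }\varepsilon y=0. \tag{2}$$

## 3. Transferring lower bounds

**Proposition 3.1.** *Let $u,u'\ge0$. Suppose that for every integer $t\ge1$ there is a $k$-cycle $a$ in some $E(K)$ with*
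$$\operatorname{diam}K\lesssim t,\qquad\|a\|\lesssim t^u,\qquad \mathrm{Fill}(a)\gtrsim t^{u'}.$$
*Then $FV^{k+1}\succeq n^{(k+1+u')/(k+u)}$. If $L$ is $k$-connected and each $a$ is the simplicial image of a sphere with $O(t^u)$ simplices, the same bound holds for $\delta^k$.*

*Proof.* Translate $K$ so that $t\le h\lesssim t$ on it. We construct maps
$$E(K)\xrightarrow{\ \iota\ }Z\xrightarrow{\ \rho\ }E(K)$$
that are respectively $O(t)$-Lipschitz and $O(1/t)$-Lipschitz on cells, and such that $\rho\iota$ maps each simplex into itself.

This suffices. The cycle $\iota_*a$ has mass $O(t^{k+u})$. If it bounds $c$ in $Z$, then $\rho_*c$ has mass $O(t^{-k-1}\operatorname{mass}c)$. Its boundary is homotopic to $a$ within the $k$-skeleton, at no cost in $(k+1)$-dimensional mass. Federer–Fleming deformation gives $\operatorname{mass}c\gtrsim t^{k+1}\mathrm{Fill}(a)$.

*The map $\rho$.* For a vertex $x$, put $\nu(x)=\pi(x)^{-1}x$. Along an edge labelled $v$, one of $\pi,\nu$ is multiplied by $v$ and the other is unchanged. Both therefore extend to maps on $X$ that are coordinate projections on cubes, and $h=h\pi+h\nu$. In particular, $\nu(Z)$ has CAT(0) distance $\gtrsim t$ from $1$.

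Define $\lambda:X\setminus\{1\}\to L$ as follows. Take the initial direction of the CAT(0) geodesic from $1$ to $x$, replace its coordinates by their absolute values, and normalise their sum to $1$. By CAT(0) comparison, $\lambda$ is $O(1/r)$-Lipschitz outside the $r$-ball. By convexity it maps $X_{L'}\setminus\{1\}$ into $L'$.

For $x\in Z$ in a cube $Q$, put $\rho(x)=g\lambda(\nu x)$, where $g$ is a vertex of $\pi(Q)$. If $v$ labels an edge of $\pi(Q)$, then $\nu(Q)\subset X_{\mathrm{Lk}(v)}$, so $v$ fixes $\lambda(\nu x)$. Hence $\rho$ is well defined, and it is $O(1/t)$-Lipschitz.

*The map $\iota$.* Send the barycentre of each nonempty simplex $\Delta$ to a point of $K_\Delta$. Extend over the barycentric subdivision by CAT(0) geodesic coning. This gives a map $\phi:E(K)\to K$ that is $O(t)$-Lipschitz on simplices. By convexity, $\phi(\xi)\in K_\Delta$ whenever every vertex of $\Delta$ has maximal barycentric coordinate in $\xi$.

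Let $\gamma=1/(2|V|)$. For $\xi$ with coordinates $\xi_y$, let $\xi'$ and $\xi''$ have coordinates proportional to $\min(\xi_y,\gamma)$ and $\max(\xi_y-\gamma,0)$, respectively. Both are Lipschitz functions of $\xi$. Let $\Delta=g\tau$ be spanned by the vertices with $\xi_y\ge\gamma$. Then $\xi''\in\Delta$ and
$$x:=\phi(\xi')\in K_\Delta\subset gX_{\mathrm{St}(\tau)}\cong X_{\mathrm{Lk}(\tau)}\times\mathbb R^\tau.$$
Regard $\xi''$ as a vector in $\mathbb R^\tau$, and set $\iota(\xi)=x-h(x)\xi''\in Z$. The equations $\xi_y=\gamma$ cut each simplex into convex pieces. The formula is $O(t)$-Lipschitz on each piece, and the definitions agree on overlaps.

Every vertex of the smallest cube $Q$ containing $\iota(\xi)$ lies in $g'\langle\tau\rangle$ for some vertex $g'$ of $K_\Delta$. Its gate lies in the same coset, by convexity. Thus $\nu(Q)\subset X_\tau$ and $\pi(Q)\subset gX_{\mathrm{St}(\tau)}$. It follows that $\rho\iota(\xi)\in\Delta$. ∎

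## 4. Transferring upper bounds

**Proposition 4.1.**

1. *If $\Phi_k(N,t)\lesssim N$, then $FV^{k+1}\preceq n^{(k+1)/k}$.*
2. *Let $u,u'\ge0$ and $\alpha=\frac{k+1+u'}{k+u}>\frac{k+1}k$. If $\Phi_k(N,t)\lesssim t^{u'}(N/t^u)^q$ for all $q$ in a neighbourhood of $\alpha$, then $FV^{k+1}\preceq n^\alpha$.*
3. *Suppose $L'\subset L$ is a $d$-dimensional subcomplex and $L'\cap\mathrm{St}(\sigma)$ is nonempty and acyclic for every simplex $\sigma$, including the empty one. Then $FV^{k+1}\preceq n^{(k+1+d)/k}$.*

The proof occupies this section. Call a chain *low* if $|h|\lesssim1$ on its support. For elements of $D$, this refers to the underlying cubes.

Fix a cubical $k$-cycle $a$ with $\|a\|\le n$, supported in the union of the cubes meeting $Z$. It suffices to fill every such $a$ by a low Lipschitz chain of the required mass. Indeed, Federer–Fleming deformation replaces a cycle in $Z$ by such an $a$ at linear cost. It also makes a low filling cellular in a fixed slab $h^{-1}[-r,r]$, subdivided along integer levels. Since $Z$ is $k$-acyclic, there is a $BB_L$-equivariant chain retraction from the slab to $Z$ in degrees at most $k+1$. It is bounded, by cocompactness.

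### Step 1. Realising elements of $D$

Put $\langle g\rangle=1+|h(g)|$. Define two weighted $\ell^1$-norms on $D$ by
$$\mathrm{wt}(ge_\sigma f_\tau)=\langle g\rangle^{|\tau|},\qquad \mathrm{wt}'(ge_\sigma f_\tau)=\langle g\rangle^{|\tau|-1},$$
where $|\tau|$ is the number of vertices of $\tau$.

**Lemma 4.2.** *Suppose $c\in C_{k+1}(X)$ fills $a$, and $c=c_0+\partial\xi$ in $D$ with $c_0$ low. Then $a$ has a low Lipschitz filling of mass $\lesssim\|c_0\|+\mathrm{wt}'(\xi)$.*

*Proof.* Let $\Omega_\tau=\{y\in\mathbb R^\tau:y_v\le0,\ \sum y_v\ge-1\}$. Let $\Theta(ge_\sigma f_\tau)$ be the Lipschitz chain given by
$$(ge_\sigma)\times\Omega_\tau\to gX_{\sigma\cup\tau}\cong\mathbb R^{\sigma\cup\tau},\qquad(x,y)\mapsto x+h(x)y.$$
The map $\Theta$ is the identity on $C_*(X)$. It takes low generators to low chains of bounded mass.

The facets other than $\sum y_v=-1$ give exactly $\Theta\partial(ge_\sigma f_\tau)$. The remaining facet maps into $Z$ and has mass $\lesssim\langle g\rangle^{|\tau|-1}$. So $\Psi=\Theta\partial-\partial\Theta$ takes values in chains on $Z$, with $\operatorname{mass}\Psi\xi\lesssim\mathrm{wt}'(\xi)$. Finally,
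$$\partial(\Theta c_0+\Psi\xi)=\partial\Theta(c_0+\partial\xi)=a.\qquad∎$$

### Step 2. A multiscale filling in $X$

The hyperplanes labelled $v$ are disjoint, so they form the edges of a tree rooted at the component containing $1$. The *level* of such a hyperplane is its distance from the root. Along a geodesic in $X$, the levels of the $v$-hyperplanes first decrease and then increase, each time through consecutive integers.

Let $\theta=(\theta_v)$ be a tuple of $2$-adic integers. For $t\in\{1,2,4,\dots\}$, let $\mathcal H_t$ consist of the hyperplanes whose level is congruent to $\theta_v$ modulo $t$, where $v$ is the label. Then $\mathcal H_{2t}\subset\mathcal H_t$, and a geodesic of length $s$ crosses $O(1+s/t)$ members of $\mathcal H_t$.

A *$t$-chamber* is a maximal subcomplex whose vertices are not separated by $\mathcal H_t$. It is convex and has diameter at most $2|V|t$.

A *block of size $s$* is a cubical $(k+1)$-chain with two properties:

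* it is supported in the convex hull of $k+2$ vertices whose mutual distances and absolute heights are $O(s)$;
* for any $k+1$ hyperplanes, the cubes dual to all of them have total absolute coefficient $O(1)$.

Every hyperplane crossing this hull crosses one of $k+1$ fixed geodesics of length $O(s)$. So a block has norm $O(s^{k+1})$.

**Lemma 4.3.** *The cycle $a$ has a filling $c$ that is a sum of blocks, with $O(n/s^k)$ blocks of size $s$ for each dyadic $s\le n^{1/k}$. In particular, $\|c\|\lesssim n^{(k+1)/k}$, and $|h|\lesssim n^{1/k}$ on $c$.*

*Proof.* Let $n_s$ be the total absolute coefficient in $a$ of the cubes all of whose hyperplanes lie in $\mathcal H_s$. The hyperplanes of a cube have distinct labels. Averaging over the next binary digits of $\theta$, we can therefore arrange $n_{2s}\le2^{-k}n_s$ successively. Thus $n_s\le n/s^k$.

Let $r_s$ send each vertex to a chosen vertex of its $s$-chamber, so $r_1$ is the identity. Work in the simplicial chain complex on ordered tuples of vertices, modulo tuples with two equal consecutive entries. Triangulate the cubes of $a$ in the standard way, by increasing edge paths $(x_0,\dots,x_k)$, to obtain a cycle $a'$.

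The prism homotopy from $r_s$ to $r_{2s}$ sends such a simplex to
$$\sum_i(-1)^i(r_sx_0,\dots,r_sx_i,r_{2s}x_i,\dots,r_{2s}x_k).$$
Both this sum and $r_s(x_0,\dots,x_k)$ vanish unless all $k$ hyperplanes lie in $\mathcal H_s$. In particular, $r_sa'=0$ when $s^k>n$. Hence $a'$ bounds a chain with $O(n/s^k)$ tuples of diameter and absolute height $O(s)$ for each dyadic $s\le n^{1/k}$.

Define a chain map $\Lambda$ from tuples to cubical chains inductively. It fixes vertices, and $\Lambda\Sigma=\kappa\Lambda\partial\Sigma$, where $\kappa$ is given by Lemma 2.1 in the convex hull of $\Sigma$. By that lemma and induction, the cubes of $\Lambda\Sigma$ with any given set of hyperplanes have total absolute coefficient at most $(\dim\Sigma)!$. So $\Lambda$ takes our tuples to blocks.

Finally, $\Lambda$ takes the triangulation of a cube $Q$ to $Q$: by induction, the difference is a top-dimensional cycle in $Q$. Thus $\Lambda a'=a$. ∎

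*Proof of Proposition 4.1(3).* Let $D'\subset D$ be spanned by the generators with $\tau\subset L'$. Filter it by $|\sigma|$. The graded pieces are sums of the exact complexes $\tilde C_*(L'\cap\mathrm{St}(\sigma))$, so $D'$ is exact.

Since $C_*(X)$ is free over $\mathbb ZA$, its inclusion in $D'$ has an $A$-equivariant null-homotopy $J$. Then $c=Ja+\partial Jc$. The chain $Ja$ is low and has norm $O(n)$, while $\mathrm{wt}'(Jc)\lesssim n^{d/k}\|c\|$. Apply Lemma 4.2. ∎

### Step 3. Cutting the filling

Keep $c$ fixed, and choose a new $\theta$ uniformly at random. For a vertex $x$, let $t(x)$ be the largest dyadic $t$ such that either $t=1$ or $|h|\ge t$ throughout the $t$-chamber of $x$. Call this chamber a *Whitney chamber*. The Whitney chambers $K$ partition the vertices, and $t(x)$ has a constant value $t_K$ on each. Maximality gives $t(x)\asymp\langle x\rangle$, uniformly in $\theta$.

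For a cube $Q$, let $\mathrm{cut}(Q)$ be the set of labels of its edges that join different Whitney chambers. The hyperplane of such an edge $xy$ lies in $\mathcal H_{\min(t(x),t(y))}$. Thus it lies in $\mathcal H_{t'}$ for a dyadic $t'\asymp\langle g\rangle$ independent of $\theta$, where $Q=ge_\sigma$. The hyperplanes of $Q$ belong to $\mathcal H_{t'}$ independently, each with probability $1/t'$. Therefore
$$\mathbb E\,\langle g\rangle^{|\mathrm{cut}(Q)|}\le(1+\langle g\rangle/t')^{\dim Q}\lesssim1. \tag{3}$$

We define a chain map $R:C_*(X)\to\bigoplus_KD(K)$ and a map $J:C_*(X)\to D$ with $\mathrm{id}-R=\partial J+J\partial$. Both $RQ$ and $JQ$ will lie in the subcomplex spanned by the elements $Q'f_\tau$, with $Q'$ a face of $Q$ and $\tau\subset\mathrm{cut}(Q)$.

If $\mathrm{cut}(Q)$ is empty, put $RQ=Q$ and $JQ=0$. Otherwise choose $v\in\mathrm{cut}(Q)$. Left multiplication by $f_v$ preserves that subcomplex and satisfies $\partial f_v+f_v\partial=\mathrm{id}$. So we may define, by induction on dimension,
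$$RQ=f_vR(\partial Q),\qquad JQ=f_v(Q-RQ-J\partial Q).$$
These chains have bounded norm. By (3), we can fix $\theta$ so that
$$\mathrm{wt}(Rc)+\mathrm{wt}(Jc)\lesssim\|c\|\lesssim n^{(k+1)/k}. \tag{4}$$

Write $Rc=\sum_Ky_K$ with $y_K\in D(K)$. If $K$ meets the support of $a$, then $y_K$ is low. For every other $K$, the chain $y_K$ is a cycle, and $a_K=\varepsilon y_K$ is a $k$-cycle in $E(K)$. From now on, sums over $K$ run over these other chambers. By (4),
$$\sum_Kt_K^{k+1}\|a_K\|\lesssim n^{(k+1)/k}. \tag{5}$$

We also claim that, for each fixed $q>(k+1)/k$ and all $t$,
$$\Big(\sum_{t_K=t}\|a_K\|^q\Big)^{1/q}\le C_q\,n/t^k. \tag{6}$$
A cube contributes to $a_K$ only if it meets $K$ and all its $k+1$ labels are cut. Its hyperplanes then lie in $\mathcal H_{t'}$ for a fixed $t'\asymp t$.

A block of size $s$ contributes only if $s\gtrsim t$. Its hull is crossed by $O(s/t)$ members of $\mathcal H_{t'}$, so its total contribution is $O((s/t)^{k+1})$.

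Its contribution to a single chamber $K$ is $O(1)$. To see this, note that the hyperplanes of a given label dual to edges meeting $K$ have levels in an interval of length $O(t)$. A geodesic crosses at most two hyperplanes of a given label and level. So only $O(1)$ of these hyperplanes both cross the hull and belong to $\mathcal H_{t'}$.

By the triangle inequality in $\ell^q$, the left side of (6) is at most a constant times $\sum_{s\gtrsim t}ns^{-k}(s/t)^{(k+1)/q}$. This is a convergent geometric series, and (6) follows.

### Step 4. Filling the pieces

Fix $K$ and put $t=t_K$. Lift a minimal filling of $a_K$ in $E(K)$ to an element $b\in D(K)$ of the same norm, using generators $gf_\tau$. Then $y=y_K-\partial b$ is a cycle with $\varepsilon y=0$, and
$$\mathrm{wt}(y)+\mathrm{wt}'(b)\lesssim\mathrm{wt}(y_K)+t^{k+1}\mathrm{Fill}(a_K).$$

Let $y^+$ be the part of $y$ with the largest value of $|\tau|$. Then $\partial_ey^+=0$ and $\varepsilon y^+=0$. By (2),
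$$y-\partial\kappa y^+=y-y^+-\partial_f\kappa y^+,$$
which involves only smaller values of $|\tau|$. The operator $\kappa$ multiplies weights by $O(t)$, and $\partial_f$ multiplies them by $O(1/t)$. So the new cycle has weight $O(\mathrm{wt}(y))$, and $\mathrm{wt}'(\kappa y^+)\lesssim\mathrm{wt}(y)$.

After at most $k+2$ such steps we obtain $y_K=\partial\xi_K$ with
$$\mathrm{wt}'(\xi_K)\lesssim\mathrm{wt}(y_K)+t^{k+1}\mathrm{Fill}(a_K).$$
Since $c=Ja+Rc+\partial Jc$, Lemma 4.2 and (4) give a low filling of $a$ of mass
$$\lesssim n^{(k+1)/k}+\sum_Kt_K^{k+1}\mathrm{Fill}(a_K).$$

Part 1 of Proposition 4.1 now follows from (5). For part 2, inequality (6) bounds the contribution of the chambers with $t_K=t$ by a constant times
$$t^{k+1+u'}(n/t^{k+u})^q=n^\alpha(n/t^{k+u})^{q-\alpha}.$$
Use a fixed $q$ slightly below $\alpha$ when $t^{k+u}\le n$, and a fixed $q$ slightly above $\alpha$ otherwise. Both sums over dyadic $t$ are geometric, with total $O(n^\alpha)$. ∎

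## 5. Filling in the extension complex

For $w\in A$, let $|w|$ be its word length. Its *support* is the set of generators occurring in a geodesic word for it.

**Lemma 5.1.** *Let $(\mathbf S,(s_i),z)$ have depth $j$. For $w_i\in\langle S_i\rangle$, the chain*
$$a=(w_1-1)\cdots(w_p-1)\zeta=(w_1s_1-s_1)*\dots*(w_ps_p-s_p)*z$$
*is a $k$-cycle in $E$, and*
$$\mathrm{Fill}(a)\lesssim\|z\|\max_{|I|\le j}\prod_{i\in I}|w_i|.$$
*If $j\ge1$, then for every integer $m\geq1$ the $w_i$ can be chosen so that $a$ lies in some $E(K)$ with $\operatorname{diam}K\lesssim m$, and $\mathrm{Fill}(a)\ge2^{-p}m^j$.*

*Proof.* The two expressions agree because $w_i$ fixes $z$ and every $s_l$ with $l\ne i$. The second is a join of reduced cycles.

*Upper bound.* Since $L$ is $k$-acyclic, there is a linear map $\Gamma:C_k(L)\to C_{k+1}(L)$ with $\partial\Gamma=\mathrm{id}$ on cycles. Take a solution $\beta$ of (1) of degree at most $j$. Then $\eta=\Gamma(\zeta-\beta)$ has degree at most $j$, and
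$$\partial\eta(\mathbf v)\equiv\zeta\pmod{C_k(U(\mathbf v))}. \tag{7}$$
By choosing $\beta$ on a basis of the group of cycles of depth at most $j$, we may assume that the summands of $\eta$ have norm $O(\|z\|)$.

Let $x_{i,r}$ be the prefix of length $r$ of a geodesic word for $w_i$, and let $v_{i,r}^{\pm1}$ be its last letter. Put
$$b=\sum_{r_1,\dots,r_p}\ \prod_i(x_{i,r_i}-x_{i,r_i-1})\ \eta(v_{1,r_1},\dots,v_{p,r_p}).$$
The element $\prod_i(v_i^{\pm1}-1)$ annihilates chains in $U(\mathbf v)$. So (7) and telescoping give $\partial b=a$. For a summand of $\eta$ depending only on the coordinates in $I$, the sums over the other coordinates telescope. This gives the stated bound.

*Lower bound.* The complement of the graph induced by $S_i$ is connected. Choose a closed walk in it visiting every vertex, read it as a positive word $u_i$, and put $w_i=u_i^m$. Consecutive letters do not commute, so the path from $1$ labelled $w_i$ is convex. The product $K$ of these paths is convex and has diameter $O(m)$. Give its vertices integer coordinates $x=(x_1,\dots,x_p)$.

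Let $b$ fill $a$ in $E(K)$. Write $b=\sum_xx\,b_x$ with $b_x\in C_{k+1}(L)$ and $\sum\|b_x\|=\|b\|$. Given $\mathbf r$ with $1\le r_i\le|w_i|$, let $v_i$ be the $r_i$-th letter of $w_i$. Send $x\tau$ to $\tau$ if $x\ge\mathbf r$ coordinatewise, and to $0$ otherwise. This defines a chain map
$$C_*(E(K))\to C_*(L,U(\mathbf v)).$$
It is well defined because, when $\tau\not\subset U(\mathbf v)$, the connected complex $K_{x\tau}$ has no edge labelled by any $v_i$. The map sends $a$ to $\zeta$. Hence
$$\zeta-\partial\sum_{x\ge\mathbf r}b_x \tag{8}$$
lies in $U(\mathbf v)$ and has boundary $\partial\zeta$.

In each path choose one of the $m$ periods, independently and uniformly. A given $x$ is interior to the chosen period in at least $j$ coordinates with probability at most $2^pm^{-j}$. If $\|b\|<2^{-p}m^j$, there is a choice for which this happens to no $x$ with $b_x\ne0$.

For $\mathbf r$ in the chosen periods, each relevant condition $x\ge\mathbf r$ then depends on at most $j-1$ coordinates. Select one occurrence of every letter in each chosen period. Now (8) is a solution of (1) of degree at most $j-1$, a contradiction. ∎

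**Lemma 5.2.** *With $d=d_k(L)$, we have $\Phi_k(N,t)\lesssim N\min(N,t)^{k+1-d}\,t^d$.*

*Proof.* Put $m=\min(N,t)$. Write the given cycle as $a=\sum_{g\in Y}g\,a_g$, where $Y$ is a set of at most $N$ vertices of $K$ and $\sum\|a_g\|\le N$. Fix $o\in Y$. We decompose $a$ into cycles of the form in Lemma 5.1.

*A compressed cube complex.* Consider the hyperplanes that separate points of $Y$. Relate two of them if they do not cross and induce the same partition of $Y$. Call the classes of the generated equivalence relation *bundles*. The hyperplanes with a given label are disjoint, so they induce at most $2N$ partitions. Hence there are at most $2N|V|$ bundles.

Let $M$ be the set of vertices $x$ such that the hyperplanes separating $o$ from $x$ form a union of bundles. Then $Y\subset M\subset K$, and $M$ is closed under taking medians.

A finite median algebra is the vertex set of a CAT(0) cube complex with the same median operation [Ch, R]. Let $\bar M$ be this complex for $M$. Its edges are the pairs with no other point of $M$ between them, and convex subsets of $M$ span convex subcomplexes.

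Orient the edges away from $o$, and label the edge from $x$ to $xw$ by $w$. The support of $w$ is irreducible. Otherwise $w=w'w''$, where $w',w''\ne1$ have disjoint, mutually adjacent supports. The hyperplanes separating $x$ from $xw$ then split into two mutually crossing families, and each bundle among them lies in one family. So $xw'$ would be a point of $M$ between $x$ and $xw$.

In a square of $\bar M$, opposite sides are crossed by the same hyperplanes of $X$, and adjacent sides by mutually crossing hyperplanes. Thus adjacent sides have disjoint, mutually adjacent supports, and opposite sides have the same label. Each hyperplane $H$ of $\bar M$ therefore has a label $w_H$. We write cubes as $Q=x\,e_{H_1}\cdots e_{H_p}$, with $\partial e_H=w_H-1$.

A geodesic in $\bar M$ crosses no hyperplane of $X$ twice. So it has $O(m)$ edges, and their labels have total length at most $t$. Put
$$\mu_H=1+m|w_H|/t,\qquad\mu(Q)=\prod_i\mu_{H_i}.$$
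The sum of the $\mu_H$ along any geodesic is $O(m)$.

*Lifting the cycle.* Define $\bar D$ like $D(K)$, with generators $Qf_\tau$, where $Q$ is a cube of $\bar M$ whose labels all lie in $G_\tau$. Give $Qf_\tau$ weight $\mu(Q)$. The sets $M\cap gG_\tau$ are convex in $M$, so Lemma 2.1 again gives an operator $\kappa$ satisfying (2). It multiplies weights by $O(m)$.

Regard $y_0=\sum_g g\,a_g$ as an element of $\bar D$, writing $f_\tau$ for $\tau$. Define $y_{i+1}=-\kappa\partial_fy_i$. Since $\varepsilon\partial_fy_0=\partial a=0$, property (2) and induction give $\partial_ey_{i+1}=-\partial_fy_i$. So $y=y_0+\dots+y_{k+1}$ is a cycle of weight $O(Nm^{k+1})$, with $\varepsilon y=a$.

*Changing basis.* Choose $s_H$ in the support of $w_H$, and put
$$\tilde e_H=e_H-(w_H-1)f_{s_H},\qquad\tilde Q=x\,\tilde e_{H_1}\cdots\tilde e_{H_p}.$$
Then $\partial\tilde e_H=0$. The element $\tilde Qf_\tau$ belongs to $\bar D$. It differs from $Qf_\tau$ by boundedly many generators on proper faces of $Q$, and these have no greater weight. So the elements $\tilde Qf_\tau$ form a basis, and both changes of basis are bounded in the weighted norm. Thus
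$$y=\sum_Q\tilde Qz_Q,\qquad\sum_Q\mu(Q)\|z_Q\|\lesssim Nm^{k+1}.$$
Here $z_Q$ is a chain of $L$ lying in $\mathrm{St}(v)$ for every $v$ in the support of a label of $Q$. Since $\partial(\tilde Qz_Q)=\pm\tilde Q\,\partial z_Q$, each $z_Q$ is a reduced cycle. Applying $\varepsilon$ gives
$$a=\sum_Q\pm\,x\,(w_{H_1}-1)\cdots(w_{H_p}-1)\,(s_{H_1}*\dots*s_{H_p}*z_Q).$$

A term with $p=0$ is a cycle in a copy of $L$, and has a filling of norm $O(\|z_Q\|)$. A term in which some $w_{H_i}$ is a power of one generator is zero. In every other term the supports form a frame $\mathbf S$, and $z_Q$ lies in $\mathbf S^\perp$.

Since $|w_H|\le(t/m)\mu_H$, Lemma 5.1 fills such a term with norm $\lesssim(t/m)^d\mu(Q)\|z_Q\|$. Summing over $Q$ proves the lemma. ∎

**Lemma 5.3.** *If $d_i(L)=0$ for $1\le i<k$, then $\Phi_k(N,t)\lesssim Nt^{d_k(L)}$.*

*Proof.* There is a simplicial map $\phi:E\to T$ to a tree that is a quasi-isometry. To obtain it, start with a quasi-isometry to a rooted tree that takes adjacent vertices to vertices at distance at most $r$. Send each vertex of depth in $[ir,(i+1)r)$ to its ancestor of depth $\max(i-1,0)r$. Let $T$ be the tree formed by the vertices of depth divisible by $r$. Adjacent vertices of $E$ now have equal or adjacent images.

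Compose $\phi$ with a quasi-inverse and then with the retraction to $E(K)$. This gives a self-map $\chi$ of the vertex set of $E(K)$ that moves points a uniformly bounded distance. So $\chi$ and the inclusion are contiguous simplicial maps from $E(K)$ to a Rips complex $P$ of $E(K)$ with uniformly bounded parameter.

Let $a$ be a $k$-cycle in $E(K)$. Since $k\ge1$ and $T$ is a tree, $\phi_*a=0$, and hence $\chi_*a=0$. The prism homotopy therefore fills $a$ in $P$ with norm at most $(k+1)\|a\|$.

Extend the identity of $C_*(E(K))$ to a chain map from the $(k+1)$-skeleton of $P$. Send edges to shortest paths, and send each new simplex to a minimal filling of the image of its boundary. By Lemma 5.2 in dimensions $i<k$, simplices of dimension at most $k$ have images of bounded norm. By the same lemma in dimension $k$, the $(k+1)$-simplices have images of norm $O(t^{d_k(L)})$. Apply this chain map to the filling in $P$. ∎

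**Lemma 5.4.** *The depth of $(\mathbf S,(s_i),z)$ is zero if and only if $z$ bounds in $\mathbf S^\perp$.*

*Proof.* Put $L_i=\bigcap_{v\in S_i}\mathrm{St}(v)$. No vertex of $S_i$ is adjacent to all the others, so $\bigcap_iL_i=\mathbf S^\perp$. Also $\bigcap_{\mathbf v}U(\mathbf v)=\bigcup_iL_i$. Thus depth zero means that $\partial\zeta$ bounds in $\bigcup_iL_i$.

If $z=\partial z'$ in $\mathbf S^\perp$, then $\pm\partial(s_1*\dots*s_p)*z'$ is such a filling.

Conversely, put $\zeta_r=s_1*\dots*s_r*z$ and
$$B_r=(L_1\cup\dots\cup L_r)\cap L_{r+1}\cap\dots\cap L_p.$$
Suppose $r\ge2$ and $\partial\zeta_r$ bounds in $B_r$. Split a filling as $\beta'+\beta''$, with $\beta'$ in $L_r$ and $\beta''$ in $L_1\cup\dots\cup L_{r-1}$. The chain $(-1)^{r-1}\zeta_{r-1}-\partial\beta'$ lies in both of these subcomplexes, hence in $B_{r-1}$. So $\partial\zeta_{r-1}$ bounds in $B_{r-1}$. By descending induction, $z=\partial\zeta_1$ bounds in $B_1=\mathbf S^\perp$. ∎

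## 6. Proofs of the main results

### Proof of Theorem A

(1) If $d\ge1$, apply Lemma 5.1 and Proposition 3.1 with $u=0$ and $u'=d$.

If $d=0$, choose a $(k+1)$-simplex $\sigma$ with a facet $\tau$. Killing the generators outside $\tau$ gives a Lipschitz retraction $X\to X_\tau=\mathbb R^{k+1}$. It maps the flat $Z\cap X_\sigma$ linearly and bijectively onto $X_\tau$. So round spheres in this flat give the lower bound $n^{(k+1)/k}$.

(2) If $d\ge k$, Lemma 5.2 gives $\Phi_k(N,t)\lesssim t^dN^q$ for every $q\ge2$. Since $(k+1+d)/k>2$, Proposition 4.1(2) applies with $u=0$ and $u'=d$.

If $d<k$, the same lemma gives
$$\Phi_k(N,t)\lesssim N\min(N,t)^2t^{k-1}\le t^{k+2}(N/t)^q\qquad(1\le q\le3).$$
Apply Proposition 4.1(2) with $u=1$ and $u'=k+2$, so that $\alpha=2+1/(k+1)$.

(3) Combine Lemma 5.3 with Proposition 4.1(1) if $d=0$. If $d\geq1$, use Proposition 4.1(2) with $u=0$ and $u'=d$.

(4) By (1) and (3), these filling functions are all Euclidean exactly when $d_1=\dots=d_k=0$. Now use Lemma 5.4.

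It remains to treat $\delta^k$. For $k\ge3$ it is equivalent to $FV^{k+1}$, and the case $k=1$ is in §7. For $k=2$ the upper bounds follow from $\delta^2\preceq FV^3$.

For the lower bound when $k=2$, the maximal depth is attained on a member of any generating set of the relevant group of cycles. So we may take $z$ to be the empty simplex, a difference of two vertices, or an edge loop. The cycle in Lemma 5.1 is then the image of a fixed triangulated $2$-sphere, and Proposition 3.1 applies. ∎

### Proof of Theorem B

Write $\partial L=S_1*\dots*S_{k+1}$ with $S_i=\{s_i,s_i'\}$.

Suppose first that some pair, say $s_1,s_1'$, is adjacent in $L$. By flagness $L$ contains the ball $[s_1,s_1']*S_2*\dots*S_{k+1}$. This ball has the same boundary as $L$, so it equals $L$. Then $d=0$, and the result follows from Theorem A(1) and Proposition 4.1(3) with $L'=\{s_1\}$.

We may therefore assume that $\partial L$ is a full subcomplex. Then $(S_1,\dots,S_{k+1})$ is a frame.

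*Upper bound.* Let $L'$ be the full subcomplex on the interior vertices. It has dimension $d$. Since $\partial L$ is full, $L'\cap\mathrm{St}(\sigma)$ is a deformation retract of $\mathrm{St}(\sigma)\setminus\partial L$. We check that it is always contractible.

* If $\sigma$ is empty, the latter space is an open ball.
* If $\sigma$ has an interior vertex, then $L'\cap\mathrm{St}(\sigma)$ is a cone.
* Otherwise $\mathrm{St}(\sigma)$ is a cone neighbourhood of the barycentre of $\sigma$, and it meets $\partial L$ in a subcone. Shrinking towards the barycentre deforms $\mathrm{St}(\sigma)\setminus\partial L$ into an open half-ball contained in it.

So Proposition 4.1(3) gives the upper bound.

*Lower bound.* By Theorem A(1) it suffices to show $d_k(L)\ge d$. Choose a $(k+1)$-simplex $\tau$ containing an interior $d$-simplex. It has exactly $k+1-d$ boundary vertices, which we may name $s_{d+1},\dots,s_{k+1}$. Put $\zeta=s_1*\dots*s_{k+1}$.

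A solution of (1) gives a solution $\eta$ of (7) of no greater degree. Since $H_{k+1}(L,U(\mathbf v))=0$ and $\dim L=k+1$, equation (7) determines $\eta(\mathbf v)$ modulo chains in $U(\mathbf v)$.

If some $v_i=s_i$, then $\zeta$ lies in $U(\mathbf v)$, so $\eta(\mathbf v)\equiv0$. If every $v_i=s_i'$, then all facets of $\partial L$ other than $\zeta$ lie in $U(\mathbf v)$, so $\eta(\mathbf v)\equiv\pm[L]$.

Fix $v_i=s_i'$ for $i>d$. The maximal simplex $\tau$ then contains no $v_i$, so it does not lie in $U(\mathbf v)$. As a function of $(v_1,\dots,v_d)$, its coefficient in $\eta(\mathbf v)$ is therefore $\pm$ the indicator of a single point of a $d$-cube. This function has nonzero $d$-fold mixed difference, so its degree is $d$.

*Examples.* Start with the cone on the boundary of the cross-polytope, with apex $o$. Successively subdivide the edges $os_1,\dots,os_d$. Edge subdivision preserves flagness, and the $d+1$ interior vertices of the result span a simplex. ∎

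### Proof of Corollary C

The complex $L$ is a $3$-ball with octahedral boundary, and its interior vertices span an edge. So $BB_L$ is of type $F$, and Theorem B gives $\delta^2\simeq n^2$. The defining graph is a join of three graphs, so $\delta^1\simeq n^2$ by [CF, Corollary 4.3].

CAT(0) groups satisfy $\delta^2\preceq n^{3/2}$ by the Gromov–Wenger inequality [W], and $\delta^2$ is a quasi-isometry invariant [AWP]. ∎

### Proof of Theorem D

Let $T$ be the extension complex of $P_4$. It is a connected graph, and its $1$-cycles bound by Lemma 5.2, so it is a tree. The complex $E$ is the join of $p$ copies of $T$. It is contractible of dimension $k+1$, so $k$-cycles have unique fillings. Its top simplices are $p$-tuples of edges of $T$.

*Upper bound.* If $\operatorname{diam}K\le t$, then $E(K)$ lies in a join of subtrees of diameter $O(t)$. Let $a=\partial b$ there, with $\|a\|\le N$.

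Fixing the edges in all factors but the $i$-th gives a slice of $b$. This is a $1$-chain in a tree, whose boundary is the corresponding slice of $a$, up to sign. Let $g_i$ be the norm of that slice of $a$, viewed as a function of the $p-1$ fixed edges. Then
$$\|g_i\|\le N,\qquad |b|\le g_i\ \text{ pointwise},\qquad\|b\|\lesssim t\|g_1\|\le tN.$$
Since $b$ is integral, the functional Loomis–Whitney inequality also gives
$$\|b\|\le\sum|b|^{p/(p-1)}\le\sum\prod_ig_i^{1/(p-1)}\le\prod_i\|g_i\|^{1/(p-1)}\le N^{p/(p-1)}.$$
Hence $\Phi_k(N,t)\lesssim t^p(N/t^{p-1})^q$ for $1\le q\le p/(p-1)$. Proposition 4.1(2) applies with $u=p-1$ and $u'=p$, because
$$\frac{k+1}k<\alpha=\frac{3p-1}{3p-3}=1+\frac4{3k}<\frac p{p-1}.$$

*Lower bound.* Let the vertices of $P_4$ be $v_1,v_2,v_3,v_4$ in order. On $T$, the element $v_1$ fixes $v_2$ but not $v_3$, while $v_4$ fixes $v_3$ but not $v_2$. Their fixed subtrees are disjoint, so $v_1v_4$ is a hyperbolic isometry. The part of $T$ corresponding to a ball of radius $O(t)$ therefore contains a path $I$ of length $t$.

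The sphere $\partial(I*\dots*I)$ lies in some $E(K)$ with $\operatorname{diam}K\lesssim t$: take $K$ to be the product of $p$ copies of the convex hull of $1$ and $(v_1v_4)^t$, and $I$ inside the corresponding subtree. This sphere has $2pt^{p-1}$ top simplices, and its unique filling has $t^p$. Proposition 3.1 gives the matching lower bound for both $FV^{k+1}$ and $\delta^k$. ∎

## 7. Agreement with the classification in dimension one

We show that the exponent of [CGM] equals $2+d_1(L)$ when $L$ is simply connected and not a tree. This completes the proof of Theorem A. It also shows that $FV^2\simeq\delta^1$ for every finitely presented Bestvina–Brady group.

Call a $2$-frame *bad* if $\mathbf S^\perp$ is empty. If a $1$-frame $S$ has disconnected $S^\perp$, then $S$ and the vertex set of $S^\perp$ form a bad frame. So Lemma 5.4 shows that $d_1\ge1$ exactly when a bad frame exists.

Consider a maximal induced join containing a bad frame. Each $S_i$ lies in one irreducible factor, and a factor containing neither would lie in $\mathbf S^\perp$. So there are exactly two factors, $\Lambda_1\supset S_1$ and $\Lambda_2\supset S_2$. Conversely, if a maximal join has exactly two irreducible factors, each with at least two vertices, they form a bad frame. Thus $d_1\ge1$ exactly when the exponent of [CGM] is at least $3$.

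Use the notation $L_i$ of Lemma 5.4. For a bad frame, $L_1$ and $L_2$ are disjoint, with $S_1\subset L_2$ and $S_2\subset L_1$.

**Claim.** *For a bad frame, with $z$ the empty simplex, the depth is at most $1$ if and only if $S_1$ lies in one component of $L_2$ or $S_2$ lies in one component of $L_1$.*

*Proof.* If $S_1$ lies in one component of $L_2$, let $\beta(v_1,v_2)$ be a path from $s_1$ to $v_1$ in $L_2$, followed by the edge $v_1s_2$. This depends only on $v_1$. The other case is symmetric.

Conversely, let $\beta_1(v_1)+\beta_2(v_2)$ solve (1). For an edge $e$ outside $L_1\cup L_2$, the sets $N_i=\{v\in S_i:e\not\subset\mathrm{St}(v)\}$ are nonempty, and the coefficient of $e$ in the sum vanishes on $N_1\times N_2$. After moving a constant multiple of $e$ between $\beta_1$ and $\beta_2$, its coefficient in $\beta_i$ vanishes on $N_i$. So we may assume that $\beta_1(v)$ lies in $\mathrm{St}(v)\cup L_2$ and $\beta_2(v)$ lies in $\mathrm{St}(v)\cup L_1$.

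The boundaries $\omega_i=\partial\beta_i(v)$ are independent of $v$, so they lie in $L_1\sqcup L_2$. Their sum is $s_2-s_1$. Hence one of them has nonzero coefficient sum on each of $L_1$ and $L_2$. By symmetry, suppose it is $\omega_1$, with sum $\mu\ne0$ on $L_2$.

For every $v\in S_1$, the complex $\mathrm{St}(v)\cap L_2$ is a cone with apex $v$. So the part of $\beta_1(v)$ in $L_2$ shows that $\omega_1|_{L_2}$ represents $\mu[v]$ in $H_0(L_2)$. Thus all of $S_1$ lies in one component of $L_2$. ∎

If $d_1=2$, some bad frame has depth $2$. Since $S_1\subset\Lambda_1\subset L_2$ and $S_2\subset\Lambda_2\subset L_1$, the claim shows that both $\Lambda_i$ are disconnected.

Conversely, take a maximal join of two disconnected graphs, and let $S_1,S_2$ be their vertex sets. By maximality $L_1$ is spanned by $S_2$ and $L_2$ by $S_1$, so the claim gives depth $2$. Thus $d_1=2$ exactly in the quartic case of [CGM]. ∎
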